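\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}[1]{\textup{(E$_{#1}$)}}

\title[Stochastic Allen-Cahn equation with mobility: a short proof]{A short proof of well-posedness for the stochastic Allen-Cahn equation with mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertini, Butt\`a, and Pisante proved that the stochastic Allen-Cahn equation with non-constant mobility and colored noise is well posed on the torus of dimension $d\le 3$, for potentials of quartic growth and initial data in $H^1$. We give a short proof of their theorem, based on two estimates for a Galerkin scheme. The first bounds the free energy. The second controls the $L^1$ distance between two approximations, and also between two solutions. The scheme converges on the given probability space, so that neither tightness nor the Yamada-Watanabe theorem is needed.
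\end{abstract}

\keywords{Stochastic PDEs, Allen-Cahn equation, Well-posedness, Galerkin approximation}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:1}

Randomly forced Allen-Cahn equations are basic models of phase segregation in the presence of thermal fluctuations. On the torus $\bb T^d=\bb R^d/\bb Z^d$, with a double well potential $W$ and a state dependent mobility $\sigma>0$, the equation is
\begin{equation}
\label{eq}
\rmd u_t=\sigma(u_t)\big(\Delta u_t-W'(u_t)\big)\,\rmd t+\sqrt{2\sigma(u_t)}\;j*\rmd\alpha_t\;.
\end{equation}
Here $\alpha$ is a cylindrical Wiener process, which is colored by convolution in space with the function $j$. The drift is minus the gradient, for the metric of $L^2(\sigma(u)^{-1}\rmd x)$, of the free energy
\begin{equation}
\label{F}
\mc F(u):=\int\!\Big[\frac12|\nabla u|^2+W(u)\Big]\,\rmd x\;.
\end{equation}

For constant $\sigma$ the equation is semilinear, and it can be studied by semigroup methods \cite{Cerrai,DaZ} or by variational ones \cite{G,LR}. For non-constant $\sigma$ it is quasilinear, and its drift is no longer one-sided Lipschitz in $L^2$. This case was settled by Bertini, Butt\`a, and Pisante \cite{BBP}, who proved existence and uniqueness of martingale and strong solutions, with paths in $C([0,T];H^1)\cap L^2([0,T];H^2)$. They freeze the mobility on short time intervals, truncate and regularize the reaction term, and solve the resulting equations through a generation theorem for semigroups on $H^1$. A martingale solution is then extracted by tightness. Pathwise uniqueness comes from an $H^{-1}$ estimate, inspired by \cite{AL}, for the variable $h(u)$, where $h'=1/\sigma$. The martingale representation theorem and the Yamada-Watanabe argument conclude the proof.

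In this paper we prove the same theorem, under the same assumptions, by a more direct route. From \cite{BBP} we keep two ideas, It\^o's formula for $\mc F$ and the change of variable $h$, but we use none of the results proved there.

The other ingredients also have a history. The Galerkin scheme with projected chemical potential is standard for the Cahn-Hilliard equation with mobility, see Elliott and Garcke \cite{EG} and, in the stochastic case, Scarpa \cite{Sc}. Proving uniqueness by smoothing the absolute value goes back to Yamada and Watanabe \cite{YW}. For $L^1$ contraction in quasilinear equations we refer to \cite{O} and, with noise, to \cite{DHV}. The computation closest to ours is the uniqueness proof of Hofmanov\'a and Zhang \cite{HZ}, which Bechtel and Theewis \cite{BT} recently extended to bounded domains and one-sided Lipschitz reaction terms. Strong solutions are obtained in \cite{BT} by compactness and the Yamada-Watanabe theorem. They are instead constructed as limits of Cauchy sequences in \cite{HZ}, by means of uniform gradient bounds from parabolic regularity theory, and by Dareiotis, Gerencs\'er, and Gess \cite{DGG}, by doubling of variables in $L^1$. These papers treat weak or entropy solutions of equations in divergence form, and do not give the $H^2$ estimates considered here. Finally, balancing the smoothing of the absolute value against a discretization error is a familiar device for Euler schemes, see \cite{GR}.

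Our contribution is the observation that the $L^1$ estimate can be applied to the Galerkin approximations of \eqref{eq} themselves, although Fourier projections do not contract $L^1$. If the absolute value is smoothed at scale $\eps$ and the frequencies are cut at $n$, the total error is of order $\eps+(n\eps)^{-1}$, with a factor controlled by the free energy and its dissipation. A single inequality then gives the convergence of the scheme, pathwise uniqueness, and uniqueness in law.

\section{Notation and results}
\label{sec:2}

We fix $d\le3$, $T>0$, and a real function $j\in H^1$. All Lebesgue and Sobolev spaces are on $\bb T^d$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2$. For a Banach space $E$ we write $C(E)=C([0,T];E)$ and $L^p(E)=L^p([0,T];E)$. The hypotheses are those of \cite{BBP}.

\begin{assumption}[Assumptions on $W$ and $\sigma$]
\label{ass}
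There is $C>0$ for which the following hold.
\begin{enumerate}
\item $W\in C^2(\bb R;[0,+\infty))$, and $W''\ge 1/C$ outside a compact set.
\item $W(y)\le C(1+|y|^4)$, $|W'(y)|\le C(1+|y|^3)$, and $|W''(y)|\le C\big(1+\sqrt{W(y)}\big)$ for all $y\in\bb R$.
\item $\sigma\in C^2(\bb R)$, $1/C\le\sigma\le C$, and $|\sigma'|+|\sigma''|\le C$.
\end{enumerate}
\end{assumption}

We abbreviate
\[
\mu(u):=W'(u)-\Delta u\;,\qquad b:=\sqrt{2\sigma}\;,\qquad J\psi:=j*\psi\;,\qquad \mc W(u):=\int\!\sigma(u)\mu(u)^2\,\rmd x\;,
\]
with the convention that $\mc F=+\infty$ outside $H^1$ and $\mc W=+\infty$ outside $H^2$. For a path $u\in C(L^2)\cap L^\infty(H^1)\cap L^2(H^2)$ and $\psi\in C^\infty([0,T]\times\bb T^d)$, let
\[
M^\psi_t:=\langle u_t,\psi_t\rangle-\langle u_0,\psi_0\rangle-\int_0^t\!\big[\langle u_s,\partial_s\psi_s\rangle-\langle\sigma(u_s)\mu(u_s),\psi_s\rangle\big]\,\rmd s\;.
\]

A \emph{martingale solution} of \eqref{eq} with initial datum $\bar u_0\in H^1$ is a probability $\bb P$ on $C(L^2)$, concentrated on the paths in $L^\infty(H^1)\cap L^2(H^2)$ with $u_0=\bar u_0$, under which each $M^\psi$ is a continuous square integrable martingale for the canonical filtration, with
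\begin{equation}
\label{qv}
[M^\psi]_t=\int_0^t\!\big\|J\big(b(u_s)\psi_s\big)\big\|^2\,\rmd s\;.
\end{equation}

Next, let $\alpha$ be an $L^2$-cylindrical Wiener process on a probability space $(\Omega,\mc G,\mc P)$, and let $\mc G^\alpha_t$ be its completed filtration. A \emph{strong solution} is a $\mc G^\alpha_t$-adapted process $u\colon\Omega\to C(L^2)$ such that almost surely $u_0=\bar u_0$ and $u\in L^\infty(H^1)\cap L^2(H^2)$, and such that, for each $\psi$ and $t$,
\begin{equation}
\label{strong}
M^\psi_t=\int_0^t\!\langle\psi_s,b(u_s)J\,\rmd\alpha_s\rangle\qquad\mc P\text{-a.s.}
\end{equation}
Uniqueness of strong solutions is meant up to indistinguishability. Expectations with respect to $\bb P$ and $\mc P$ are denoted by $\bb E$ and $\mc E$.

\begin{theorem}[Bertini, Butt\`a, Pisante \cite{BBP}]
\label{main}
For every $\bar u_0\in H^1$, equation \eqref{eq} has exactly one martingale solution $\bb P$. It satisfies $\bb P(u\in C(H^1))=1$ and, for each $p\in[1,\infty)$,
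\begin{equation}
\label{mom}
\bb E\Big(\sup_{t\in[0,T]}\mc F(u_t)+\int_0^T\!\mc W(u_t)\,\rmd t\Big)^p\le C(\bar u_0,T,p)<\infty\;.
\end{equation}
Furthermore, on every probability space carrying an $L^2$-cylindrical Wiener process there is exactly one strong solution, and its law is $\bb P$.
\end{theorem}

The proof is organized as follows. In Section \ref{sec:3} we introduce the Galerkin scheme and bound its free energy. In Section \ref{sec:4} we prove the $L^1$ estimate and deduce that the scheme converges to a strong solution. In Section \ref{sec:5} we recover the noise from an arbitrary martingale solution, and the uniqueness statements follow. The argument also gives exponential tails for the norms of the solution and the rate $n^{-1/2}$ for the scheme, see \eqref{tail} and the comment after Lemma \ref{lem:comp}.

Apart from Sobolev embeddings and basic stochastic calculus \cite{DaZ,Me,RY}, we only need the maximal inequality
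\begin{equation}
\label{max}
\mc P\Big(\sup_t Z_t\ge a\Big)\le\frac{Z_0}a\;,\qquad a>0\;,
\end{equation}
for a nonnegative continuous local martingale $Z$ with deterministic initial value.

From now on $c$, $C$, and $\lambda$ are positive constants which may change from line to line and depend only on $d,T,W,\sigma,j$, and $\|\bar u_0\|_{H^1}$. By Assumption \ref{ass},
\[
-C\le W''(y)\le C(1+y^2)\;,\qquad y^2\le C(1+W(y))\;.
\]
Using also the embedding $H^1\subset L^6$, we have
\begin{equation}
\label{sob}
\begin{gathered}
c\|u\|_{H^1}^2\le1+\mc F(u)\le C\big(1+\|u\|_{H^1}^4\big)\;,\\
\|\Delta u\|^2+\|W'(u)\|^2\le C\big(1+\|u\|_{H^1}^6+\|u\|_{H^2}^2\big)\;.
\end{gathered}
\end{equation}
We measure paths by the functional
\[
\Lambda(u):=\sup_{t\in[0,T]}\|u_t\|_{H^1}^2+\int_0^T\!\|u_t\|_{H^2}^2\,\rmd t\;.
\]
It is lower semicontinuous on $C(L^2)$, and finite exactly on the paths that belong to $L^\infty(H^1)\cap L^2(H^2)$.

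\section{An auxiliary finite-dimensional equation}
\label{sec:3}

We first express the noise in Fourier coordinates. The functions $e_k(x):=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$, $k\in\bb Z^d$, form an orthonormal basis of $L^2$. They are eigenfunctions of $\Delta$, and $JJ^*e_k=J^*Je_k=|\hat\jmath(k)|^2e_k$. Set
\[
g_k:=|\hat\jmath(k)|\,e_k\;,\qquad G_k(u):=b(u)g_k\;.
\]
Sums over $k$ will run over the indices with $\hat\jmath(k)\neq0$. Since $e_k^2+e_{-k}^2=2$ and $j\in H^1$, we have $\sum_kg_k^2\equiv\|j\|^2$ and $\sum_k\|\nabla g_k\|_{L^\infty}^2\le C$. As $b$ is bounded and Lipschitz,
\begin{equation}
\label{G}
\begin{gathered}
\sum_k\|G_k(u)\|^2\le C\;,\qquad\sum_k\|\nabla G_k(u)\|^2\le C\big(1+\|\nabla u\|^2\big)\;,\\
\sum_k\|G_k(u)-G_k(v)\|^2\le C\|u-v\|^2\;.
\end{gathered}
\end{equation}
If $\xi$ is an $L^2$-valued Wiener process with covariance $JJ^*$, for instance $\xi=J\alpha$, then the processes $\beta^k:=|\hat\jmath(k)|^{-1}\langle\xi,e_k\rangle$ are independent standard Brownian motions, and
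\begin{equation}
\label{noise}
b(u)\,\rmd\xi=\sum_kG_k(u)\,\rmd\beta^k\;.
\end{equation}

For $n\in\{1,2,\dots,\infty\}$ let $P_n$ be the orthogonal projection onto the closed span of $\{e_k\colon|k|\le n\}$, and let $Q_n:=\mathrm{Id}-P_n$. Thus $P_\infty=\mathrm{Id}$ and, with $1/\infty=0$,
\begin{equation}
\label{Q}
\|Q_n\varphi\|\le n^{-1}\|\nabla\varphi\|\;,\qquad\varphi\in H^1\;.
\end{equation}
Fix a filtered probability space satisfying the usual conditions, and independent Brownian motions $\beta^k$ relative to its filtration. We consider the equations
\begin{equation}
\tag{E$_n$}
u_t=P_n\bar u_0-\int_0^t\!P_n\big[\sigma(u_s)P_n\mu(u_s)\big]\,\rmd s+\sum_k\int_0^t\!P_nG_k(u_s)\,\rmd\beta^k_s\;.
\end{equation}
A \emph{solution} of \E{n} is an adapted process with paths in $C(L^2)$ such that, almost surely, $\Lambda(u)<\infty$ and the identity holds in $L^2$ for all $t\in[0,T]$. The integrals are well defined by \eqref{sob} and \eqref{G}.

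When the filtration is $\mc G^\alpha_t$ and the $\beta^k$ are obtained from $\xi=J\alpha$, the solutions of \E{\infty} are exactly the strong solutions of \eqref{eq}. Indeed, \eqref{strong} with $\psi=e_l$, $l\in\bb Z^d$, gives \E{\infty} by \eqref{noise} and continuity in time. The converse is It\^o's product rule.

\begin{lemma}[A priori bounds]
\label{lem:en}
For each finite $n$, equation \E{n} has a unique solution $u^n$, whose law does not depend on the probability space. Moreover,
\begin{equation}
\label{en}
\mc P\big(\Lambda(u^n)>R\big)\le Ce^{-cR}\qquad\text{for all } R\ge0\;.
\end{equation}
\end{lemma}

\begin{proof}
For finite $n$, \E{n} is a stochastic differential equation with locally Lipschitz coefficients in the finite-dimensional space $P_nL^2$. By truncation and Picard iteration it has a unique maximal solution $u$, whose law is determined by the coefficients. The computations below take place before the explosion time.

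Let $X:=1+\mc F(u)$, and let $\nu:=P_n\mu(u)$ be the gradient at $u$ of the restriction of $\mc F$ to $P_nL^2$. It\^o's formula gives
\[
\rmd X+\langle\sigma(u)\nu,\nu\rangle\,\rmd t=I\,\rmd t+\rmd N\;,\qquad\rmd N=\sum_k\langle\nu,G_k(u)\rangle\,\rmd\beta^k\;.
\]
By \eqref{G}, $\rmd[N]\le C\|\nu\|^2\,\rmd t$ and
\[
I=\frac12\sum_k\int\!\Big[|\nabla P_nG_k(u)|^2+W''(u)\big(P_nG_k(u)\big)^2\Big]\,\rmd x\le C\big(X+\|u\|_{L^\infty}^2\big)\;.
\]
Since $\Delta u\in P_nL^2$, an integration by parts yields
\[
\|\Delta u\|^2=-\langle\Delta u,\nu\rangle-\int\!W''(u)|\nabla u|^2\,\rmd x\le\|\Delta u\|\,\|\nu\|+CX\;,
\]
and therefore
\begin{equation}
\label{H2}
\|u\|_{H^2}^2\le C\big(\|\nu\|^2+X\big)\;.
\end{equation}
As $d\le3$, the embedding $H^2\subset L^\infty$ is compact, so for each $\delta>0$ we have $\|u\|_{L^\infty}^2\le\delta\|u\|_{H^2}^2+C_\delta\|u\|^2$. Taking $\delta$ small and using \eqref{H2}, we arrive at
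\[
\rmd X+2c\|\nu\|^2\,\rmd t\le\lambda X\,\rmd t+\rmd N\;.
\]

Put $\widetilde N_t:=\int_0^te^{-\lambda s}\,\rmd N_s$, and choose $\theta>0$, independent of $n$, so small that $\theta[\widetilde N]_t\le c\int_0^te^{-\lambda s}\|\nu_s\|^2\,\rmd s$. Then
\[
e^{-\lambda t}X_t+c\int_0^t\!e^{-\lambda s}\|\nu_s\|^2\,\rmd s\le X_0+S\;,\qquad S:=\sup_t\big(\widetilde N_t-\theta[\widetilde N]_t\big)\;,
\]
and $X_0\le C$ by \eqref{sob}. We apply \eqref{max} to the local martingale $\exp\big(2\theta\widetilde N-2\theta^2[\widetilde N]\big)$, stopped when $u$ leaves a ball, and let the radius diverge. This gives $\mc P(S>R)\le e^{-2\theta R}$. In particular $S<\infty$ almost surely, so $u$ does not explode. Finally, $\Lambda(u)\le C(1+S)$ by \eqref{sob} and \eqref{H2}, which proves \eqref{en}.
\end{proof}

\section{Existence of strong solutions}
\label{sec:4}

The aim of this section is the following convergence result.

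\begin{theorem}
\label{th:ex}
The sequence $u^n$ converges in probability in $C(L^2)$ to a solution $u$ of \E{\infty}. Almost surely $u\in C(H^1)$, and
\begin{equation}
\label{tail}
\mc P\big(\Lambda(u)>R\big)\le Ce^{-cR}\qquad\text{for all } R\ge0\;.
\end{equation}
\end{theorem}

The main step is the next lemma. We allow infinite indices in it, so that it also covers uniqueness.

\begin{lemma}[Comparison in $L^1$]
\label{lem:comp}
Let $1\le n\le m\le\infty$, and let $u$ and $v$ solve \E{n} and \E{m} with the same Brownian motions. If $\eps\in(0,1]$ and $\eps^2\ge1/n$, then for all $a>0$ and $R\ge1$,
\begin{equation}
\label{comp}
\mc P\big(\|u-v\|_{C(L^1)}>a\big)\le\frac{C\eps R^3}a+\mc P\big(\Lambda(u)+\Lambda(v)>R\big)\;.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
h(y):=\int_0^y\!\frac{\rmd y'}{\sigma(y')}\;,\qquad z:=h(u)-h(v)\;,\qquad\eta(y):=\sqrt{y^2+\eps^2}\;,\qquad Y_t:=\int\!\eta(z_t)\,\rmd x\;.
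\]
Then $z$ has the sign of $u-v$ and $c|z|\le|u-v|\le C|z|$. Moreover,
\begin{equation}
\label{eta}
|y|<\eta(y)\le|y|+\eps\;,\qquad|\eta'|\le1\;,\qquad0\le\eta''\le\eps^{-1}\;,\qquad y^2\eta''(y)\le\eps\;.
\end{equation}
All errors will be bounded in terms of
\[
\Gamma:=1+\|\nabla u\|^2+\|\nabla v\|^2+\|\mu(u)\|^2+\|\mu(v)\|^2\;,
\]
which is almost surely integrable in time by \eqref{sob}.

\smallskip\noindent
\emph{Step 1. The change of variable.} Write \E{n} as $\rmd u=A\,\rmd t+\sum_kH_k\,\rmd\beta^k$. Define $\chi:=h'b=\sqrt{2/\sigma}$, which is Lipschitz, and $f:=W'+\|j\|^2\sigma'/\sigma$, which satisfies $f'\ge-C$. We substitute $P_n=\mathrm{Id}-Q_n$ and use $\frac12h''(u)\sum_kG_k(u)^2=-\|j\|^2\sigma'(u)/\sigma(u)$. The drift and the diffusion coefficients of $h(u)$ become
\begin{equation}
\label{hu}
h'(u)A+\frac12h''(u)\sum_kH_k^2=\Delta u-f(u)+r^u\;,\qquad h'(u)H_k=\chi(u)g_k+\rho^u_k\;,
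\end{equation}
where the projection errors are $\rho^u_k:=-h'(u)Q_nG_k(u)$ and
\[
r^u:=Q_n\mu(u)+h'(u)Q_n\big[\sigma(u)P_n\mu(u)\big]+\frac12h''(u)\sum_k\Big[\big(P_nG_k(u)\big)^2-G_k(u)^2\Big]\;.
\]
Let $\varphi\in H^1$ with $|\varphi|\le1$. Moving $Q_n$ onto the test function in the first two terms, and then using \eqref{Q} and \eqref{G}, we obtain
\begin{equation}
\label{err}
\begin{split}
\Big|\int\!r^u\varphi\,\rmd x\Big|&\le C\|\mu(u)\|\big(\|Q_n\varphi\|+\|Q_n(h'(u)\varphi)\|\big)+C\sum_k\|G_k(u)\|\,\|Q_nG_k(u)\|\\
&\le\frac Cn\,\Gamma^{1/2}\big(\Gamma^{1/2}+\|\nabla\varphi\|\big)\;.
\end{split}
\end{equation}
Likewise, $\sum_k\|\rho^u_k\|^2\le Cn^{-2}\Gamma$. Since $m\ge n$, the same bounds hold for the corresponding errors $r^v$ and $\rho^v_k$ of $v$.

\smallskip\noindent
\emph{Step 2. It\^o's formula for $Y$.} The function $\Phi(y_1,y_2):=\eta(h(y_1)-h(y_2))$ is $C^2$, with bounded first and second derivatives. We apply the finite-dimensional It\^o formula to $\int\Phi(P_\ell u,P_\ell v)\,\rmd x$ and let $\ell\to\infty$. The projected processes and coefficients converge in $L^2$, and the derivatives of $\Phi$ converge boundedly in measure. The drift terms are dominated by $C\Gamma$ and the diffusion coefficients are controlled by \eqref{G}, so dominated convergence applies to every term. By \eqref{hu}, the result is
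\[
\rmd Y=(I_1+I_2+I_3+I_4)\,\rmd t+\rmd N\;,
\]
where $N$ is a continuous local martingale and
\begin{gather*}
I_1=-\int\!\eta''(z)\,\nabla z\cdot\nabla(u-v)\,\rmd x\;,\qquad I_2=-\int\!\eta'(z)\big(f(u)-f(v)\big)\,\rmd x\;,\\
I_3=\int\!\eta'(z)(r^u-r^v)\,\rmd x\;,\qquad I_4=\frac12\sum_k\int\!\eta''(z)\big[(\chi(u)-\chi(v))g_k+\rho^u_k-\rho^v_k\big]^2\,\rmd x\;.
\end{gather*}

We estimate these terms by means of \eqref{eta}. From the identity $\nabla z=h'(u)\nabla(u-v)+(h'(u)-h'(v))\nabla v$ we get
\[
\nabla z\cdot\nabla(u-v)\ge c|\nabla(u-v)|^2-C|z|\,|\nabla v|\,|\nabla(u-v)|\ge-Cz^2|\nabla v|^2\;,
\]
so that $I_1\le C\eps\Gamma$. Since $\eta'(z)$ has the sign of $u-v$ and $f'\ge-C$, we have $I_2\le C\|u-v\|_{L^1}\le\lambda Y$. The choice $\varphi=\eta'(z)$ in \eqref{err}, for which $\|\nabla\varphi\|\le C\eps^{-1}\Gamma^{1/2}$, gives $I_3\le C(n\eps)^{-1}\Gamma$. Finally,
\[
I_4\le C\int\!\eta''(z)z^2\,\rmd x+\frac C\eps\sum_k\big(\|\rho^u_k\|^2+\|\rho^v_k\|^2\big)\le C\eps+\frac{C\Gamma}{n^2\eps}\;.
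\]
Also, $Y_0\le\eps+C\|Q_n\bar u_0\|\le\eps+C/n$. Recalling that $1/n\le\eps^2$, and setting $\widetilde N_t:=\int_0^te^{-\lambda s}\,\rmd N_s$, we conclude that
\begin{equation}
\label{Y}
0<e^{-\lambda t}Y_t\le C\eps\Big(1+\int_0^T\!\Gamma_s\,\rmd s\Big)+\widetilde N_t\;,\qquad t\in[0,T]\;.
\end{equation}

\smallskip\noindent
\emph{Step 3. Conclusion.} We use the argument behind Lenglart's inequality \cite{Le}. On the event $\{\Lambda(u)+\Lambda(v)\le R\}$, the first term on the right-hand side of \eqref{Y} is at most a deterministic number $\delta=C\eps R^3$, by \eqref{sob}. On this event $\delta+\widetilde N$ is therefore positive on $[0,T]$, and it reaches the level $ca$ if $\|u-v\|_{C(L^1)}>a$. By \eqref{max}, applied to $\delta+\widetilde N$ stopped at its first zero, this has probability at most $\delta/(ca)$.
\end{proof}

Once Theorem \ref{th:ex} is proved, \eqref{comp} with $m=\infty$ and $\eps=n^{-1/2}$ shows that $n^{1/2}\|u^n-u\|_{C(L^1)}$ is bounded in probability.

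\begin{proof}[Proof of Theorem \ref{th:ex}]
\emph{Convergence.} Apply \eqref{comp} to $u^n$ and $u^m$ with $\eps=n^{-1/2}$, and let first $n\to\infty$ and then $R\to\infty$. By \eqref{en}, the sequence $u^n$ is Cauchy in probability in $C(L^1)$. By \eqref{en} and the interpolation inequality $\|w\|\le C\|w\|_{L^1}^{2/5}\|w\|_{H^1}^{3/5}$, it is also Cauchy in probability in $C(L^2)$. Its limit $u$ is continuous and adapted, and it satisfies \eqref{tail} because $\Lambda$ is lower semicontinuous. By uniform integrability, $u^n\to u$ in $L^2(\Omega;C(L^2))$.

\smallskip\noindent
\emph{The limit equation.} Let $\bb L:=L^2(\Omega\times[0,T]\times\bb T^d)$. By \eqref{sob} and \eqref{en}, the sequences $\Delta u^n$ and $W'(u^n)$ are bounded in $\bb L$. Since $u^n\to u$ in $\bb L$, and hence in measure, they converge weakly to $\Delta u$ and $W'(u)$. The projections $P_n$ and the multiplications by $\sigma(u^n)$ are uniformly bounded self-adjoint operators on $\bb L$, and they converge strongly to the identity and to the multiplication by $\sigma(u)$. Consequently,
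\[
P_n\big[\sigma(u^n)P_n\mu(u^n)\big]\rightharpoonup\sigma(u)\mu(u)\qquad\text{weakly in }\bb L\;.
\]
The stochastic integrals converge in $L^2(\Omega;L^2)$ by It\^o's isometry, \eqref{G}, and \eqref{Q}. Passing to the weak limit in \E{n}, we find that \E{\infty} holds almost surely for each fixed $t$. By continuity, it holds almost surely for all $t$.

\smallskip\noindent
\emph{Continuity in $H^1$.} For $n<m<\infty$ let $w:=(P_m-P_n)u$. By the finite-dimensional It\^o formula,
\[
\rmd\|\nabla w\|^2=\Big[2\langle\Delta w,\sigma(u)\mu(u)\rangle+\sum_k\|\nabla(P_m-P_n)G_k(u)\|^2\Big]\rmd t-2\sum_k\langle\Delta w,G_k(u)\rangle\,\rmd\beta^k\;.
\]
Since $\mu(u)\in\bb L$, the Cauchy-Schwarz and Doob inequalities give
\[
\mc E\sup_{t\in[0,T]}\|\nabla w_t\|^2\le\|Q_n\nabla\bar u_0\|^2+C\|Q_n\Delta u\|_{\bb L}+\mc E\int_0^T\!\sum_k\|Q_n\nabla G_k(u_s)\|^2\,\rmd s\;.
\]
The right-hand side vanishes as $n\to\infty$, by \eqref{G}, \eqref{tail}, and dominated convergence. As $w$ has zero mean, $P_nu$ is a Cauchy sequence in $L^2(\Omega;C(H^1))$. Its limit is $u$, so that $u\in C(H^1)$ almost surely.
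\end{proof}

\section{Uniqueness results and martingale solutions}
\label{sec:5}

It remains to relate martingale solutions to \E{\infty}. Since $b$ is bounded away from zero, the noise can be read off from the path, without enlarging the probability space.

\begin{lemma}
\label{lem:mart}
Let $\bb P$ be a martingale solution, and endow $(C(L^2),\bb P)$ with the usual augmentation of the canonical filtration. On this space there are independent Brownian motions $\beta^k$ for which the canonical process solves \E{\infty}.
\end{lemma}

\begin{proof}
The process $M_t:=u_t-\bar u_0+\int_0^t\sigma(u_s)\mu(u_s)\,\rmd s$ has continuous paths in $L^2$, and $\langle M_t,e_l\rangle=M^{e_l}_t$. Since $J$ is Hilbert-Schmidt, \eqref{qv} gives $\bb E\|M_t\|^2=\sum_l\bb E[M^{e_l}]_t\le Ct$. Hence $M$ is a square integrable $L^2$-valued martingale. By polarization of \eqref{qv}, its operator-valued quadratic variation is $\int_0^tK_s\,\rmd s$ with $K_s:=b(u_s)JJ^*b(u_s)$, where functions act as multiplication operators.

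Recall from \cite[Chap.~4]{Me} that, if $\Psi_s$ is an adapted, strongly continuous, and uniformly bounded family of operators, then $\int_0^t\Psi_s\,\rmd M_s$ is a continuous square integrable martingale with quadratic variation $\int_0^t\Psi_sK_s\Psi_s^*\,\rmd s$, and that this integral is associative. It follows that
\[
\xi_t:=\int_0^t\!b(u_s)^{-1}\,\rmd M_s
\]
has quadratic variation $tJJ^*$, and that $M_t=\int_0^tb(u_s)\,\rmd\xi_s$. The continuous martingales $\beta^k:=|\hat\jmath(k)|^{-1}\langle\xi,e_k\rangle$ satisfy $[\beta^k,\beta^l]_t=\delta_{kl}\,t$. By L\'evy's theorem they are independent Brownian motions relative to the filtration, and \eqref{noise} yields \E{\infty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=m=\infty$ in Lemma \ref{lem:comp}, and let first $\eps\to0$ and then $R\to\infty$. This shows that two solutions of \E{\infty} with the same Brownian motions are indistinguishable. Hence, on any filtered space, the limit in Theorem \ref{th:ex} is the only solution of \E{\infty}. Its law $\bb P$ is the weak limit of the laws of $u^n$, so by Lemma \ref{lem:en} it does not depend on the space.

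Choosing the filtration $\mc G^\alpha_t$ and $\xi=J\alpha$, we obtain a unique strong solution $u$, with law $\bb P$. By \eqref{strong}, each $M^\psi$ is a continuous square integrable martingale, and its quadratic variation is \eqref{qv} because $JJ^*=J^*J$. As $M^\psi$ is a non-anticipative functional of $u$, it is a martingale also for the filtration of $u$. Thus $\bb P$ is a martingale solution. Conversely, by Lemma \ref{lem:mart} every martingale solution is the law of a solution of \E{\infty}, and therefore equals $\bb P$.

Finally, $\bb P(u\in C(H^1))=1$ by Theorem \ref{th:ex}. By \eqref{sob},
\[
\sup_{t\in[0,T]}\mc F(u_t)+\int_0^T\!\mc W(u_t)\,\rmd t\le C\big(1+\Lambda(u)\big)^3\;,
\]
so that \eqref{mom} follows from \eqref{tail}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} Alt, H.W., Luckhaus, S.: \textit{Quasilinear elliptic-parabolic differential equations.} Math. Z. \textbf{183}, 311--341 (1983).

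\bibitem{BT} Bechtel, S., Theewis, E.: \textit{Strong existence and uniqueness for a class of quasilinear stochastic evolution equations.} Preprint 2026, {\tt arXiv:2603.17857}.

\bibitem{BBP} Bertini, L., Butt\`a, P., Pisante, A.: \textit{Stochastic Allen-Cahn equation with mobility.} NoDEA Nonlinear Differential Equations Appl. \textbf{24}, no.~5 (2017), {\tt arXiv:1512.08736}.

\bibitem{Cerrai} Cerrai, S.: \textit{Stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term.} Probab. Theory Related Fields \textbf{125}, 271--304 (2003).

\bibitem{DaZ} Da Prato, G., Zabczyk, J.: \textit{Stochastic equations in infinite dimensions.} Cambridge University Press, Cambridge, 1992.

\bibitem{DGG} Dareiotis, K., Gerencs\'er, M., Gess, B.: \textit{Entropy solutions for stochastic porous media equations.} J. Differential Equations \textbf{266}, 3732--3763 (2019).

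\bibitem{DHV} Debussche, A., Hofmanov\'a, M., Vovelle, J.: \textit{Degenerate parabolic stochastic partial differential equations: quasilinear case.} Ann. Probab. \textbf{44}, 1916--1955 (2016).

\bibitem{EG} Elliott, C.M., Garcke, H.: \textit{On the Cahn-Hilliard equation with degenerate mobility.} SIAM J. Math. Anal. \textbf{27}, 404--423 (1996).

\bibitem{G} Gess, B.: \textit{Strong solutions for stochastic partial differential equations of gradient type.} J. Funct. Anal. \textbf{263}, 2355--2383 (2012).

\bibitem{GR} Gy\"ongy, I., R\'asonyi, M.: \textit{A note on Euler approximations for SDEs with H\"older continuous diffusion coefficients.} Stochastic Process. Appl. \textbf{121}, 2189--2200 (2011).

\bibitem{HZ} Hofmanov\'a, M., Zhang, T.: \textit{Quasilinear parabolic stochastic partial differential equations: existence, uniqueness.} Stochastic Process. Appl. \textbf{127}, 3354--3371 (2017).

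\bibitem{Le} Lenglart, E.: \textit{Relation de domination entre deux processus.} Ann. Inst. H. Poincar\'e Sect. B \textbf{13}, 171--179 (1977).

\bibitem{LR} Liu, W., R\"ockner, M.: \textit{SPDE in Hilbert space with locally monotone coefficients.} J. Funct. Anal. \textbf{259}, 2902--2922 (2010).

\bibitem{Me} M\'etivier, M.: \textit{Semimartingales. A course on stochastic processes.} de Gruyter, Berlin, 1982.

\bibitem{O} Otto, F.: \textit{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations.} J. Differential Equations \textbf{131}, 20--38 (1996).

\bibitem{RY} Revuz, D., Yor, M.: \textit{Continuous martingales and Brownian motion.} Third edition. Springer, Berlin, 1999.

\bibitem{Sc} Scarpa, L.: \textit{The stochastic Cahn-Hilliard equation with degenerate mobility and logarithmic potential.} Nonlinearity \textbf{34}, 3813--3857 (2021).

\bibitem{YW} Yamada, T., Watanabe, S.: \textit{On the uniqueness of solutions of stochastic differential equations.} J. Math. Kyoto Univ. \textbf{11}, 155--167 (1971).

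\end{thebibliography}
\end{document}
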